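\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts}

\DeclareMathOperator{\dist}{dist}
\newcommand{\e}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A Short Proof of the Limitations of Fr\'echet Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The coordinates of a Fr\'echet embedding are weighted distances to subsets
of a metric space. Bartal, Linial, Mendel and Naor showed that such maps
cannot yield the metric Ramsey theorem: there are $n$-point spaces on which
every Fr\'echet embedding into $\ell_p$ distorts every subset of size
$n^{1/2+\e}$ by $\Omega((\log n)^{1/p})$. We give a short, self-contained
proof of their theorem. The original argument extracts a complete binary
tree from the subset and averages over it. Ours uses the weights of the
embedding to encode points by sparse words, and then counts the words.
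\end{abstract}

\section{Introduction}

Let $(M,d)$ be a finite metric space. The \emph{distortion} $\dist(f)$ of a
map $f:M\to\ell_p$ is the least $D$ such that, for some $r>0$,
\[
 r\,d(u,v)\le\|f(u)-f(v)\|_p\le Dr\,d(u,v)\qquad\text{for all }u,v\in M.
\]
It is infinite if $f$ is not injective. The map $f$ is a \emph{Fr\'echet
embedding} if it has the form
\[
 f(u)=\bigl(\alpha_A\,d(u,A)\bigr)_{\emptyset\ne A\subseteq M}
\]
with real coefficients $\alpha_A$. Fr\'echet's isometric embedding into
$\ell_\infty$ is of this form. So is Bourgain's embedding \cite{bourgain} of
an arbitrary $n$-point space into $\ell_2$, whose distortion is $O(\log n)$.

Far smaller distortion is possible on a suitable large subset. The following
Ramsey-type theorem was proved by Bartal, Linial, Mendel and Naor
\cite{ramsey} with an extra factor $\log(2/\e)$ in the distortion, which
Mendel and Naor \cite{mn} later removed. We quote it only as background.

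\begin{theorem}[\cite{ramsey,mn}]\label{thm:ramsey}
For $0<\e<1$, every $n$-point metric space has a subset of at least
$n^{1-\e}$ points that embeds into $\ell_2$ with distortion $O(1/\e)$.
\end{theorem}

In \cite{blmn}, Bartal, Linial, Mendel and Naor showed that no choice of the
coefficients $\alpha_A$ can produce this result. The subject of this note is
their theorem, which we state with an explicit constant. Logarithms are to
base $2$.

\begin{theorem}[\cite{blmn}]\label{thm:main}
Let $1/2<\delta\le1$, and put $\e=2\delta-1$ and
$C(\delta)=\e/(32\log(12/\e))$. For every integer $h\ge2/\e$ there is a
metric space $Z$ with $n=4^h$ points such that, for every $1\le p<\infty$,
every Fr\'echet embedding $f:Z\to\ell_p$ and every $V\subseteq Z$ with
$|V|\ge n^\delta$,
\[
 \dist(f|_V)\ge\bigl(C(\delta)\log n\bigr)^{1/p}.
\]
\end{theorem}

Note that the sets $A$ range over all nonempty subsets of $Z$, not only over
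those of $V$. The space will depend on neither $p$ nor $\delta$.

Up to the choice of parameters, our space is that of \cite{blmn}, and our two
lemmas are pointwise forms of observations made there. What is new is the way
they are combined. The proof in \cite{blmn} prunes $V$ recursively until it
spans a subdivided complete binary tree, bounds by a second induction how
often a set $A$ can split the vertices of that tree, and averages over
leaves, levels and vertices. We replace all of these steps by one injection
into a set of sparse words. The last section compares the two proofs and
gives further credits.

\section{The Construction}

Fix $h\ge1$ and set
\[
 m=2^h,\qquad L=2^m,\qquad K=8hL^2 .
\]
As in \cite{blmn}, the space has two ingredients.
\begin{itemize}
\item The first is $X=\{0,1\}^h$. For $x\ne y$ in $X$, the \emph{level}
$\lambda(x,y)$ is the largest $i\in\{1,\dots,h\}$ with $x_i\ne y_i$, and
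$\lambda(x,x)=0$. Clearly
\begin{equation}\label{eq:ultra}
 \lambda(x,z)\le\max\{\lambda(x,y),\lambda(y,z)\}.
\end{equation}
\item The second is the set $Y=\{1,2,4,\dots,2^{m-1}\}$ on the real line.
Two distinct elements $2^a>2^b$ of $Y$ are determined by their difference,
whose binary expansion has ones exactly in the positions $b,\dots,a-1$.
\end{itemize}
Let $Z=X\times Y$, so that $n=|Z|=m^2$, and define
\[
 d\bigl((x,s),(y,t)\bigr)=
 \begin{cases}
  |s-t| & x=y,\\
  s+K^{\lambda(x,y)}+t & x\ne y.
 \end{cases}
\]
This is a metric: by \eqref{eq:ultra}, the distances $K^{\lambda(x,y)}$
between distinct points form an ultrametric on $X$, and $Z$ lies in the space
obtained by attaching a half-line to each point of $X$. We call
$\{x\}\times Y$ the \emph{tail} of $x$.

The idea of the proof is as follows. Seen from $x\in X$, each set $A$ that
misses the tail of $x$ lies at one of $h$ levels. If $V$ has two points in
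this tail, then the total weight of all these sets is limited by the
distortion, so only a few levels are heavy at $x$. On the other hand, the
embedding can keep the tails of $x$ and $y$ apart only if the level
$\lambda(x,y)$ is heavy at $x$ or at $y$. Hence $x$ can be identified from its
bits at its heavy levels, and there cannot be many such $x$.

\subsubsection*{Notation}

For a nonempty $A\subseteq Z$, a word $x\in X$ and distinct $u,v\in Z$, write
\[
 \lambda(x,A)=\min_{(z,t)\in A}\lambda(x,z),\qquad
 \sigma_A(u,v)=\frac{|d(u,A)-d(v,A)|}{d(u,v)} .
\]
Thus $\lambda(x,A)=0$ exactly when $A$ meets the tail of $x$. The
\emph{slope} $\sigma_A(u,v)$ is at most $1$, and it vanishes if $u,v\in A$.

\medskip
The first lemma bounds the slope from below within a tail.

\begin{lemma}\label{lem:same}
Let $u=(x,s)$ and $u'=(x,s')$ with $s\ne s'$.
\begin{enumerate}
\item[(a)] If $\lambda(x,A)\ge1$, then $\sigma_A(u,u')=1$.
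\item[(b)] If $u\notin A$, then $\sigma_A(u,u')\ge1/L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every point $a$ outside the tail of $x$ satisfies $d(u,a)-d(u',a)=s-s'$. This
gives (a), and also (b) when $A$ misses the tail. If $A$ meets the tail, then
the points of $A$ nearest to $u$ and to $u'$ lie in it, because $K>L$. Call
them $(x,t)$ and $(x,t')$. Since $u\notin A$, the number $s$ differs from each
of $t,t',s'$. As a nonzero difference determines its pair in $Y$, the integers
$d(u,A)=|s-t|$ and $d(u',A)=|s'-t'|$ are distinct. Now (b) follows from
$d(u,u')<L$.
\end{proof}

The second lemma bounds the slope from above between different tails.

\begin{lemma}\label{lem:different}
Let $u=(x,s)$ and $v=(y,t)$ with $i=\lambda(x,y)\ge1$. If neither
$\lambda(x,A)$ nor $\lambda(y,A)$ equals $i$, then $\sigma_A(u,v)\le2L/K$.
\end{lemma}

\begin{proof}
By \eqref{eq:ultra}, $\lambda(x,A)\le\max\{i,\lambda(y,A)\}$, and likewise with
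$x$ and $y$ interchanged. So $\lambda(x,A)$ and $\lambda(y,A)$ are either both
less than $i$, or both equal to some $j>i$. Two elements of $Y$ add up to at
most $L$, so $d(u,A)$ and $d(v,A)$ both lie in $[0,K^{i-1}+L]$ in the first
case, and in $[K^j,K^j+L]$ in the second. Thus they differ by at most
$K^{i-1}+L\le2LK^{i-1}$, while $d(u,v)\ge K^i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D=\dist(f|_V)$. We may assume that $D\le h$, since otherwise
$D^p>h\ge C(\delta)\log n$. Multiply the coefficients $\alpha_A$ by a common
factor so that, with $w_A=|\alpha_A|^p$,
\begin{equation}\label{eq:normal}
 1\le\sum_A w_A\,\sigma_A(u,v)^p\le D^p
 \qquad\text{for all distinct }u,v\in V.
\end{equation}
Let $S$ be the set of those $x\in X$ whose tail contains at least two points
of $V$, and for each $x\in S$ let $u_x$ be one of these points. There are $m$
tails of $m$ points each, so $m^{1+\e}\le|V|\le m|S|+m$. As $\e h\ge2$,
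\begin{equation}\label{eq:large}
 |S|\ge2^{\e h}-1\ge2^{\e h/2}.
\end{equation}
For $x\in S$ and $1\le i\le h$ put
\[
 W_i(x)=\sum_{A:\ \lambda(x,A)=i}w_A,
\]
and call the level $i$ \emph{heavy at $x$} if $W_i(x)\ge1/4$.

Apply the upper bound in \eqref{eq:normal} to $u_x$ and a second point of $V$
in the same tail. The two parts of Lemma~\ref{lem:same} give
\begin{equation}\label{eq:budget}
 \sum_{i=1}^hW_i(x)\le D^p
 \qquad\text{and}\qquad
 \sum_{A:\ u_x\notin A}w_A\le(LD)^p .
\end{equation}
In particular, \emph{at most $4D^p$ levels are heavy at $x$}.

Next, let $x,y\in S$ be distinct, let $i=\lambda(x,y)$, and apply the lower
bound in \eqref{eq:normal} to $u_x,u_y$. The sets $A$ with $\lambda(x,A)=i$ or
$\lambda(y,A)=i$ contribute at most $W_i(x)+W_i(y)$. Every other set has slope
at most $2L/K$, by Lemma~\ref{lem:different}, and contributes nothing unless it
omits $u_x$ or $u_y$. By \eqref{eq:budget}, these other sets contribute at most
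\[
 \Bigl(\frac{2L}{K}\Bigr)^p\cdot2(LD)^p=2\Bigl(\frac{D}{4h}\Bigr)^p\le\frac12 .
\]
Hence $W_i(x)+W_i(y)\ge1/2$, and so \emph{the level $\lambda(x,y)$ is heavy at
$x$ or at $y$}.

Now encode $x\in S$ by the word $c(x)\in\{0,1,*\}^h$ that keeps the bit $x_i$
when $i$ is heavy at $x$, and has $*$ in all other positions. The encoding is
injective: if $x\ne y$, then their bits in position $\lambda(x,y)$ differ, and
at least one of the two is kept. Let $|c|$ denote the number of letters of a
word $c$ other than $*$, so that $|c(x)|\le4D^p$. For $0<\theta\le1$ we get
\begin{equation}\label{eq:count}
 |S|\,\theta^{4D^p}\le\sum_{c\in\{0,1,*\}^h}\theta^{|c|}
 =(1+2\theta)^h\le2^{3\theta h}.
\end{equation}
With $\theta=\e/12$, this and \eqref{eq:large} give
$(12/\e)^{4D^p}\ge2^{\e h/4}$, that is,
\[
 D^p\ge\frac{\e h}{16\log(12/\e)}=C(\delta)\log n .\qedhere
\]
\end{proof}

\section{Discussion}

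In the numbering of the arXiv version of \cite{blmn}, the two parts of our
Lemma~\ref{lem:same} correspond to Lemmas~2 and~3 there, and our
Lemma~\ref{lem:different} to the case analysis at the end of the proof of
Lemma~4. The set $S$ and the use of a tail with distinct distances also come
from that paper. There, the weight of the sets that miss a tail is averaged
over tails and compared with an average over tree vertices. This comparison
is what requires a balanced tree, and hence the pruning in Lemma~1 of
\cite{blmn}. The bounds \eqref{eq:budget} hold at each $x\in S$ separately,
so we need no information about $S$ except its size.

Describing a branch of a binary tree by a few exceptional positions is a
familiar device in learning theory, where it bounds the number of behaviors
of a class of small Littlestone dimension; see \cite{bps,bhaskar}. The count
\eqref{eq:count} is in the same spirit, with the exceptional positions chosen
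by the weights of the embedding.

Finally, the restriction $\delta>1/2$ is necessary for the space $Z$. A tail
has $\sqrt n$ points, and the single coordinate $u\mapsto d(u,(x,1))$ is an
isometry on the tail of $x$. The authors of \cite{blmn} suspect that
Theorem~\ref{thm:main} remains true for $\delta\le1/2$. That would require a
different space, and we do not settle it here.

\end{document}
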